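# Equation of state of oppositely charged plates with strongly associated counterions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two oppositely charged plates that each retain their own multivalent counterions enclose ions of both signs, which bind into pairs and larger aggregates. Existing strong-coupling theory brackets the pressure of these aggregates at short distances and assumes mean-field behaviour at large ones. We derive the interaction free energy from the partition function, with rigorous error bounds and no assumption on the structure of the aggregates. The result is asymptotically exact for uncrowded double layers, up to separations that are exponentially large in the pairing strength. Well beyond the lateral ionic spacing the plates attract, and eventually behave as a capacitor held at a fixed voltage. The resulting inverse-square pressure depends neither on the surface charges nor on temperature. It replaces the repulsive region predicted earlier. We also show that the ideal-gas upper estimate of the aggregate pressure fails for nearly symmetric plates.

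## I. Introduction

Surfaces of opposite charge do not always attract, because the ions trapped between them resist compression. Mean-field theory has long been used to locate the change of sign [1,2], but it fails for multivalent ions. The strong-coupling expansions that replace it are well developed when the gap holds a single ionic species [3–5]. Much less is known when each surface brings its own counterions, so that cations and anions can associate.

We consider two plates with uniform charge densities $-n_1qe$ and $+n_2qe$, where $\zeta=n_2/n_1\in(0,1]$, in a medium of uniform permittivity. Per unit area, the gap holds $n_1$ cations and $n_2$ anions, which cannot leave it. They are hard spheres of diameter $b$ and charge $\pm qe$, with centres in $0\le z\le D$. Energies are measured in units of $k_BT$. We write $\ell=q^2l_B$, with $l_B$ the Bjerrum length, and set $n=n_1$. The lateral spacing is $a=n^{-1/2}$ and the Gouy–Chapman length is $\mu=1/(2\pi\ell n)$. The two coupling parameters are

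$$\Xi=2\pi\ell^2n,\qquad \Gamma=\ell/b. \tag{1}$$

The double layers are uncrowded, $b\ll a$, when $\Gamma\gg\sqrt\Xi$.

Paillusson and Trizac studied this model at strong coupling [6]. When pairs form and $D\lesssim a$, their single-particle argument gives

$$P=-\pi\ell(n_1^2+n_2^2)+\pi\ell(n_1^2-n_2^2)\coth[\pi\ell(n_1+n_2)D]+P_{\rm agg}. \tag{2}$$

They did not compute the aggregate pressure $P_{\rm agg}$, and placed it between $0$ and the ideal-gas value $n_2/D$. At larger distances they used mean-field theory with dressed plates [7,8]. This gave a tentative phase diagram with a repulsive region extending from $D\sim a$ to $D\sim\mu\,e^{0.78\sqrt\Xi}$.

The closest later results concern one ionic species between unequally like-charged plates. There, a transfer of ions leaves each side with a net charge [9] and produces a $D^{-2}$ attraction. This was found for crystalline ground states in Ref. [10], and at finite coupling, by an effective-field approximation supported by simulations, in Ref. [11]. We know of no controlled treatment of the two-species problem.

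Here we obtain matching upper and lower bounds on its free energy. For $\zeta\le1/3$, the resulting pressure is

$$P\simeq-2\pi\ell\,\Big[\min\Big(n_2,\ \frac{\kappa}{4\pi bD}\Big)\Big]^2, \tag{3}$$

provided that $\Gamma\gg\sqrt\Xi$, $D\gg a+\mu\ln\Gamma$ and $\ln(D/b)\ll\Gamma$. The pure number $\kappa$ lies between $1.762$ and $8/3$. Section II A gives the precise statement, which covers every $\zeta$ and also $D\le a$. It is proved for $D\lesssim a^2/b$ in Sec. II B and for larger distances in Sec. II C. Section III discusses the phase diagram and what remains open.

## II. Strong-coupling equation of state

### A. Binding versus charging

We use lateral periodic boundary conditions, with area $A=L^2$ and $N_i=n_iA$ ions of each kind. The charged sheets are put at $z=0$ and $z=D$, since shifting them outwards by $b/2$ only adds a constant to the Coulomb energy $H$. The free energy per unit area is

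$$f(D)=-\lim_{L\to\infty}\frac1A\ln\Big[\frac1{N_1!N_2!}\int e^{-H}\prod_i\frac{d^3r_i}{b^3}\Big], \tag{4}$$

where the integral runs over non-overlapping configurations. We set $W(D)=f(D)-f(\infty)$ and $P=-dW/dD$. Limits in $L$ are taken first, along any sequence for which they exist, and $f(\infty)$ is any accumulation value of $f$ as $D\to\infty$. Our bounds do not depend on these choices. Terms $o(A)$ are dropped. The letters $C$ and $c$ denote positive constants that depend at most on $\zeta$.

Let $x(z)$ be the number of cations above height $z$ plus the number of anions below it, per unit area. The laterally averaged field has magnitude $4\pi\ell x(z)$, so that

$$H=2\pi\ell A\int_0^Dx(z)^2dz+H^\perp,\qquad H^\perp=\ell\sum_{i<j}s_is_jG(\mathbf r_i-\mathbf r_j). \tag{5}$$

Here $s_i=\pm1$, and $G$ is the periodic Coulomb potential with its lateral average removed.

A *cluster* $\mathcal C$ is a finite set of charges $\pm1$ at mutual distances $r_{ij}\ge1$, in units of $b$. It has $N_\pm(\mathcal C)$ charges of each sign. We define its binding energy and the largest binding energy per anion by

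$$B(\mathcal C)=-\sum_{i<j}\frac{s_is_j}{r_{ij}},\qquad \kappa=\sup_{N_-(\mathcal C)\ge1}\frac{B(\mathcal C)}{N_-(\mathcal C)}. \tag{6}$$

We need two properties of clusters. The first is

$$1.762\le\kappa\le8/3. \tag{7}$$

The lower bound comes from large pieces of the CsCl crystal, whose Madelung constant is $1.7627$. For the upper bound we use the Fefferman–de la Llave formula [12],

$$\frac1{|\mathbf r-\mathbf r'|}=\frac1\pi\int_0^\infty\frac{dt}{t^5}\int d^3y\ \mathbf 1_{|\mathbf r-\mathbf y|<t}\,\mathbf 1_{|\mathbf r'-\mathbf y|<t}. \tag{8}$$

Only radii $t\ge1/2$ contribute for a cluster. Suppose a ball contains $k_\pm$ charges of each sign. Its net charge $Q$ is an integer, so $Q^2\ge Q$, as in the hypermetric inequalities [13]. Within the ball, therefore, $\sum_{i<j}s_is_j=(Q^2-k_+-k_-)/2\ge-k_-$. Integration gives $B\le N_-\frac43\int_{1/2}^\infty t^{-2}dt=\frac83N_-$. Baxter's inequality [14] would give $3N_-$.

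The second property is that cations can be removed from any cluster, without lowering $B$, until $N_+\le3N_-$. This follows from Lieb's argument for maximal ionization [15]. Remove cations of non-negative potential energy one by one. Each remaining cation $i$ then satisfies $\sum_{k\ne i}r_{ik}^{-1}<V_i\equiv\sum_jr_{ij}^{-1}$, where $k$ runs over cations and $j$ over anions. Put $g_{ij}=1/(r_{ij}V_i)$, so that $\sum_jg_{ij}=1$. Dividing by $V_i$, summing, and using the triangle and Cauchy–Schwarz inequalities, we get

$$N_+\ge\sum_{i<k}\sum_j\frac{r_{ij}+r_{kj}}{r_{ik}}\,g_{ij}g_{kj}\ge\frac12\Big(\frac{N_+^2}{N_-}-N_+\Big), \tag{9}$$

which is the claim.

A *mixture* assigns weights $w_{\mathcal C}\ge0$ to finitely many clusters. The cohesive energy at composition $(\nu_+,\nu_-)$ is

$$\varphi_h(\nu_+,\nu_-)=\sup\Big\{\sum w_{\mathcal C}B(\mathcal C):\ \sum w_{\mathcal C}N_\pm(\mathcal C)=\nu_\pm\Big\}, \tag{10}$$

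where only clusters of vertical extent at most $h$ are allowed. This function contains no physical parameter. It is symmetric, homogeneous of degree one, concave and non-decreasing. We write $\varphi=\varphi_\infty$. By definition $\varphi\le\kappa\min(\nu_+,\nu_-)$, and Eq. (9) shows that $\varphi=\kappa\nu_-$ when $\nu_+\ge3\nu_-$.

If at most $x$ ions per unit area cross the gap, the available binding energy is

$$m(x)=\sup_{x_++x_-\le x}\big[\varphi(n_1-x_+,\,x_-)+\varphi(x_+,\,n_2-x_-)\big], \tag{11}$$

with $0\le x_+\le n_1$ and $0\le x_-\le n_2$. The function $m$ is concave, at most $\kappa x$, and constant for $x\ge n_2$. Moreover,

$$m(x)=\kappa x\quad\text{for}\quad x\le x_c\equiv\min\Big(n_2,\frac{n_1+n_2}4\Big). \tag{12}$$

To see this at $x=x_c$, take $(x_+,x_-)=(0,n_2)$ if $\zeta\le1/3$, and $(3n_2-n_1,\,3n_1-n_2)/8$ otherwise. Concavity gives the rest.

Ions that cross the gap also charge it like a capacitor. Balancing the two effects leads to

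$$W_0(D)=\min_{x\ge0}\big[2\pi\ell Dx^2-\Gamma m(x)\big]. \tag{13}$$

**Main result.** *Let $\Xi\ge1$, $\Gamma\ge1$ and*

$$\theta=\sqrt\Xi+\ln\Gamma+|\ln(D/b)|. \tag{14}$$

*There are constants $c_0$ and $C$, depending only on $\zeta$, such that the following holds whenever $\theta\le c_0\Gamma$. For $D\ge a$,*

$$|W(D)-W_0(D)|\le C\,\frac{\theta}{\Gamma}\,|W_0(D)|. \tag{15}$$

*For $D\le a$, with $h=D/b$ and $h'=(1-4/\Gamma)h$,*

$$-\Gamma\varphi_h(n_1,n_2)-C\theta n\ \le\ W(D)\ \le\ -\Gamma\varphi_{h'}(n_1,n_2)+C\theta n. \tag{16}$$

The pressure associated with $W_0$ is $P_0=-2\pi\ell x_*^2$, where $x_*$ is the minimizer in Eq. (13). Let $D_c=\kappa/(4\pi bx_c)$. For $D\ge D_c$ and every $\zeta$, Eq. (12) gives

$$x_*=\frac{\kappa}{4\pi bD},\qquad W_0=-\frac{\kappa^2\Gamma^2}{8\pi\ell D},\qquad P_0=-\frac{\kappa^2\Gamma^2}{8\pi\ell D^2}. \tag{17}$$

For $D\le D_c$ we have $x_c\le x_*\le n_2$, which yields Eq. (3) when $\zeta\le1/3$. In all cases $|W_0|$ is of order $\Gamma\min(n,1/bD)$.

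Equation (15) also controls the true pressure. Let a bar denote the average over $[D,(1+\delta)D]$, with $\delta\le1$. Taking the difference of Eq. (15) at the two ends gives

$$\Big|\frac{\bar P}{\bar P_0}-1\Big|\le\frac{C\theta}{\delta}\Big(\frac\mu D+\frac1\Gamma\Big). \tag{18}$$

Asymptotic statements on the pressure, including Eq. (3), are meant in this averaged sense.

### B. Small and intermediate separation distances

We first determine $f$ up to an error $C\theta n$. This is sufficient for $D\le D_1\equiv2/(n_2b)$.

#### 1. Lower bound

Following Onsager [16], we smear each ion uniformly over a ball of radius $R$, with normalized density $\eta$. Smeared ions interact through $v=r^{-1}*\eta*\eta$, which is decreasing and equals $1/r$ for $r\ge2R$. We put $u=\ell v(0)=6\ell/(5R)$. The Hamiltonian with $v$ in place of $1/r$ is

$$H_R=E-\tfrac12(N_1+N_2)u-2\pi\ell R(n_1^2+n_2^2)A. \tag{19}$$

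Here $E\ge0$ is the field energy of the smeared ions and of the plates, the latter being moved to $z=-R$ and $z=D+R$.

The difference $H-H_R$ is an average of cluster energies, as in the sliding methods for Coulomb systems [17]. Indeed, $\eta*\eta$ is radially decreasing, so it is an average of uniform balls of radii $t\le2R$. The potential of such a ball differs from $1/r$ by $r^{-1}(1-3r/2t+r^3/2t^3)$ for $r<t$. The factor in parentheses is the overlap fraction of two balls of diameter $t$ at distance $r$.

There is thus a translation-invariant measure $\omega$ on balls $O$ of diameter at most $2R$ with two properties. The balls containing a given point have total weight $1$, and those containing two points at distance $r$ have weight $1-rv(r)$. Hence

$$H=H_R-\Gamma\int B(O)\,d\omega, \tag{20}$$

where $B(O)$ is the binding energy of the ions whose centres lie in $O$.

Let $D'=D+2R$ and

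$$M=\sum_{\rm cations}(z_i+R)+\sum_{\rm anions}(D+R-z_i),\qquad \bar x=\frac M{AD'}. \tag{21}$$

For each $z$, the balls centred below $z$ and those centred above $z$ form two mixtures. Their compositions per unit area have the form $(n_1-x_+,x_-)$ and $(x_+,n_2-x_-)$, so that $\int B\,d\omega\le A\,m(x_++x_-)$. The centres of the balls containing an ion are distributed symmetrically about it. The mean of $x_++x_-$ over $-R\le z\le D+R$ is therefore $\bar x$, and concavity gives

$$\int B\,d\omega\le A\,m(\bar x)\le\kappa M/D'. \tag{22}$$

The mean field over the same interval has magnitude $4\pi\ell\bar x$, so $E\ge2\pi\ell AD\bar x^2$. Choosing $R=a$, we find $H/A\ge W_0-Cn\sqrt\Xi$ for every allowed configuration. All the clusters in Eq. (20) fit in the slab, so we also have $H/A\ge-\Gamma\varphi_{D/b}(n_1,n_2)-Cn\sqrt\Xi$. Finally, the entropy per unit area is at most $\sum_in_i\ln(eD/n_ib^3)\le C\theta n$, because $1/(nb^2)\le2\pi\Gamma^2$.

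#### 2. Upper bound

We use the variational principle $Af\le\langle H\rangle-S$, where the entropy $S$ of the trial state includes the factorials of Eq. (4).

Small clusters are nearly as good as large ones. Applying Eq. (20) to an isolated cluster of $N$ ions, and using $E\ge0$, gives

$$\Gamma\int B(\mathcal C\cap O)\,d\omega\ge\Gamma B(\mathcal C)-\frac{3\ell}{5R}N. \tag{23}$$

The fragments $\mathcal C\cap O$ have the same total composition as $\mathcal C$. Restricting Eq. (10) to clusters of physical diameter at most $2R$ thus costs at most $\ell/R$ per ion.

Next we turn a mixture into a trial layer. Suppose it has at most $a_0^{-2}$ ions per unit area and cluster diameters at most $a_0/4$, with $a_0\ge a/2$. Distribute the clusters by a uniformly random permutation over a horizontal square lattice of spacing $a_0$, some sites remaining empty. The lowest ion of each cluster sits at its site. With $\epsilon=\min(1,D/b)/\Gamma$, dilate each cluster by $1+2\epsilon$ and let each ion move uniformly in a ball of radius $\epsilon b$.

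No cores overlap. By Newton's theorem, the motion does not change the mean internal energy of a cluster. The dilation costs at most $C$ per ion, and the entropy is at least $-C\theta$ per ion.

It remains to bound the interaction between clusters. Sum $G$ over the non-zero lattice sites, shifted by a vector of length at most $2a_0/3$. The result is the potential of period $a_0$ with its singularity at the origin removed, so by scaling it is bounded by $C/a_0$. All pairs of distinct sites have the same joint law, and a site holds at most one ion on average. This interaction is therefore at most $C\ell/a_0^3$ per unit area, and the layer satisfies

$$\frac{\langle H^\perp\rangle-S}{A}\le-\Gamma\sum w_{\mathcal C}B(\mathcal C)+\frac{C\theta}{a_0^2}. \tag{24}$$

When several disjoint layers are used, we give them independent uniform lateral translations. Their mutual contribution to $\langle H^\perp\rangle$ then vanishes, and their entropies add.

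For $D\ge a$, choose two mixtures that nearly attain $m(x_*)$ and fragment them with $R=a/16$. Place one against each plate, with $a_0=a/2$. Then $x(z)\le x_*$ between the layers and $x(z)\le2n$ inside them. Equations (5) and (24), together with the lower bound, give

$$|f(D)-W_0(D)|\le C\theta n\qquad(D\ge a). \tag{25}$$

For $D\le a$, use a single layer built from a mixture that nearly attains $\varphi_{h'}(n_1,n_2)$. It fits in the gap because $(1+2\epsilon)h'b+2\epsilon b\le D$. The first term of Eq. (5) is at most $Cn\sqrt\Xi A$. This proves Eq. (16) with $f$ in place of $W$. We show at the end of Sec. II C that $|f(\infty)|\le C\theta n$.

#### 3. The pressure of the aggregates

Equation (16) identifies the term left open in Eq. (2). To leading order, the aggregates contribute the free energy $-\Gamma\varphi_{D/b}$. Their pressure comes from the cohesion lost under confinement, and it can greatly exceed $n_2/D$, as we now show.

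Take a planar cluster of $N$ ions and put its charge-conjugate copy a unit distance above it. The binding energy becomes $2B+J$, where $J=\sum_{i,j}s_is_j(1+r_{ij}^2)^{-1/2}$. An argument of Ingham's type [18] gives $J\ge cN$. Let $\beta$ be a smooth radial bump supported in a disc of radius $1/2$, and let $F=(k_0^2+\nabla^2)(\beta*\beta)$, with $k_0$ so large that $F(0)>0$. The Fourier transform of $F$ is bounded, and non-positive for $k>k_0$. It is thus at most $C$ times the transform $2\pi e^{-k}/k$ of $(1+r^2)^{-1/2}$. Since $F$ vanishes for $r\ge1$, we get $CJ\ge\sum_{i,j}s_is_jF(r_{ij})=NF(0)$. Hence $\varphi_1(1,1)\ge\varphi_0(1,1)+c$.

On the other hand, $\varphi_h(1,1)\le\varphi_0(1,1)+Ch^2$ for $h\le1/2$. To see this, project a cluster on the plane and dilate it by $(1-h^2)^{-1/2}$. The projection changes each pair term by at most $Ch^2/r_{ij}^3$, which is summable in two dimensions. The dilation lowers $B$ by at most $Ch^2N$.

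We also have $\zeta\varphi_h(1,1)\le\varphi_h(1,\zeta)\le\varphi_h(1,1)$. By Eq. (16), there are therefore numerical constants $h_0>0$ and $\zeta_0<1$ such that

$$\int_{h_0b}^{2b}P\,dD\ge c\,\Gamma n\qquad(\zeta\ge\zeta_0), \tag{26}$$

once $\Gamma/\sqrt\Xi$ is large enough. In contrast, Eq. (2) with $P_{\rm agg}\le n_2/D$ implies $P\le n/D$, so the same integral would be at most $n\ln(2/h_0)$. The ideal-gas estimate is too small by a factor of order $\Gamma$.

### C. Large separation distances

For $D\gg D_1$, the interaction is eventually much smaller than the error in Eq. (25). We must compare $f(D)$ with the free energy of isolated double layers, without knowing their structure. Fix $D\ge D_1$ and choose

$$R=\frac{\ell}{K\theta}, \tag{27}$$

where $K$ is a large numerical constant. Then $R\le a/K$, and $R\ge b$ once $c_0$ is small enough.

Let $g(d)$ be the sum of the free energies per unit area of the two isolated plates. In this definition, each plate has its own counterions confined within a distance $d$ of it, with Hamiltonian $H_R$ and no hard cores. The function $g$ is non-increasing.

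#### 1. Regularizing the double layer of one plate

Consider plate 1, a layer $0\le z\le d$ with $d\ge a$, and a penalty $\tau\ge1$. Let $X=(\mathbf r_i)$ be any configuration of the $N_1$ cations, not necessarily within the layer. Among configurations $X'=(\mathbf r_i')$ within the layer, choose one that minimizes

$$E_1(X')+\tau|I|,\qquad I=\{i:\mathbf r_i'\ne\mathbf r_i\}. \tag{28}$$

Here $E_1$ is the field energy of the smeared cations and of the plate at $z=-R$. We show that $X'$ has a bounded potential. The argument adapts the maximum-principle proof that Coulomb ground states are well separated, due to Lieb and reviewed in Ref. [19].

Let $\psi$ be the potential of $X'$ and the plate. It is bounded, and superharmonic off the plate, so its minimum is attained at a point $\mathbf p$ of the plate. We normalize it by $\psi(\mathbf p)=0$. Write $\langle\psi\rangle_t(\mathbf r)$ for its mean over the ball of radius $t$ about $\mathbf r$, and set $\Phi=\langle\psi\rangle_R$. Moving one ion from $\mathbf r$ to $\tilde{\mathbf r}$ within the layer changes $E_1$ by at most

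$$\Phi(\tilde{\mathbf r})-\Phi(\mathbf r)+u+1, \tag{29}$$

where the last term covers the periodic images for large $L$. Also, by Newton's theorem, for $t<t'$,

$$\langle\psi\rangle_t(\mathbf r)-\langle\psi\rangle_{t'}(\mathbf r)=\sum_jT_j-T_0. \tag{30}$$

The plate term obeys $0\le T_0\le2\pi\ell nt'$. The term $T_j$ of ion $j$ is non-negative, and vanishes if $|\mathbf r-\mathbf r'_j|\ge t'+R$. We shall use that the mean potential of one ion over any ball of radius $t'$ is at most $3\ell/2t'$.

Equation (30) gives $\langle\psi\rangle_{2R}(\mathbf p)\le4\pi\ell nR$. Since $\psi\ge0$, it follows that $\Phi(\mathbf p+R\hat{\mathbf z})\le32\pi\ell nR$. Moving an ion to this point cannot lower the quantity (28), so every ion satisfies

$$\Phi(\mathbf r_i')\le\tau+u+1+32\pi\ell nR\le C(\tau+u). \tag{31}$$

Let $k$ be the number of ions within $4R$ of $\mathbf r'_i$. In Eq. (30) with $(t,t')=(R,10R)$, each of them has $T_j\ge\ell/4R-3\ell/20R=\ell/10R$. Hence $k\ell/R\le C(\tau+u)$.

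For $|\mathbf r-\mathbf r'_i|\le R$, Eq. (30) with $(t,t')=(0,R)$ gives $\psi(\mathbf r)\le\Phi(\mathbf r)+3k\ell/2R$. In addition, $\Phi(\mathbf r)\le8\langle\psi\rangle_{2R}(\mathbf r'_i)\le8\Phi(\mathbf r_i')+32\pi\ell nR$. This bounds $\psi$ on the smeared ions. Elsewhere $\psi$ is subharmonic, so

$$0\le\psi\le C(\tau+u)\quad\text{everywhere}. \tag{32}$$

If $i\in I$ and $\mathbf r_i$ lies in the layer, returning the ion to $\mathbf r_i$ would save one penalty. Minimality and Eq. (29) then give

$$\Phi(\mathbf r_i)-\Phi(\mathbf r_i')\ge\tau-u-1. \tag{33}$$

The map $X\mapsto X'$ also loses little entropy. If $X$ ranges over a slab of width $Z$ and $\gamma>0$, we claim that

$$\int dX\,e^{-E_1(X')-\gamma|I|}\le e^{A\Delta}\int_{\rm layer}dY\,e^{-E_1(Y)},\qquad\Delta^2=\frac{CnZ(\tau+u)^4}{R^3}\,e^{-\gamma}. \tag{34}$$

To prove this, divide the layer into boxes with sides between $\xi/2$ and $\xi$, where $\xi=cR/(\tau+u)$. Let $p=|I|$, and let $k$ now denote the above bound on the local number of ions. Displace the ions of $I$ arbitrarily within their boxes. The linear change of $E_1$ is at most $Cp(\tau+u)\xi/R$, because $|\nabla\Phi|\le(3/R)\sup\psi$. The quadratic change is the field energy of the polarization $\boldsymbol{\mathcal P}$ created by the displacements. It is at most $2\pi\ell\int|\boldsymbol{\mathcal P}|^2\le Cpk\ell\xi^2/R^3$. For small $c$, the total change is at most $p$.

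A box holds at most $k$ ions. The displaced positions and their permutations therefore fill a volume of at least $p!\,(\xi^3/8k)^p$, and

$$e^{-E_1(X')}\le\frac1{p!}\Big(\frac{8ek}{\xi^3}\Big)^p\int dY_I\,e^{-E_1(X_{I^c},Y_I)}. \tag{35}$$

Multiply by $e^{-\gamma p}$ and integrate over $X$. The coordinates $X_I$ contribute at most $(AZ)^p$, and there are at most $N_1^p/p!$ sets $I$ of size $p$. The inequality $\sum_py^p/(p!)^2\le e^{2\sqrt y}$ gives Eq. (34). None of the constants in Eqs. (31)–(35) depends on $K$.

As a first application, take $\tau=\gamma=\ell/4R$. The ions of $X'$ are then more than $3R$ apart. Otherwise, Eq. (30) with $(t,t')=(R,a)$ would give $\Phi(\mathbf r_i')\ge u+\ell/3R-C\ell/a$, which contradicts Eq. (31) for large $K$. Furthermore, the mean potential drop across the layer, $4\pi\ell\sum_i(z_i'+R)/A$, is bounded by Eq. (32). The integral over $Y$ in Eq. (34) can thus be restricted to *regular* configurations, defined by

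$$|\mathbf r_i-\mathbf r_j|\ge2R,\qquad \int_0^dx(z)\,dz=\frac1A\sum_iz_i\le\frac{C\theta}\ell. \tag{36}$$

On these configurations the hard cores do not overlap and $H_R=H$.

For $X$ within the layer, minimality gives $E_1(X)\ge E_1(X')+\tau|I|$. For $Z=d\le D$ and large $K$, we have $(\Delta\ell d)^2\le C\Gamma^2(d/b)^3\tau^4e^{-\tau}\le1$. Everything above applies to plate 2 after reflection and charge conjugation. The true free energy of the two isolated plates, restricted to regular configurations, therefore obeys

$$g_{\rm reg}(d)\le g(d)+\frac2{\ell d}\qquad(a\le d\le D). \tag{37}$$

#### 2. Lower bound for two plates

We keep $R$ fixed and consider plates at an arbitrary distance $Z\ge4a$. Let $Z'=Z+2R$, and define $M$ by Eq. (21) with $Z$ in place of $D$. Take

$$\tau=2u+K\ln(Z/b),\qquad\gamma=\tau-u-1\ge\tau/3. \tag{38}$$

As before, $\Delta\le1/(\ell Z)$ for large $K$. Given any configuration, regularize the cations into $0\le z\le Z/4$ and the anions into $3Z/4\le z\le Z$. This produces configurations $X_1',X_2'$, sets $I_1,I_2$, and potentials $\psi_1$ and $-\psi_2$, with $0\le\psi_i\le C\tau$. An ion that was outside its own layer will be called a stray. Each stray contributes at least $Z/4$ to $M$, so their number is $N_s\le5M/Z'$.

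Let $\rho$ be the total smeared charge, plates included. For any bounded test potential $\Psi$,

$$E\ge\int\Psi\rho-\mathcal D(\Psi),\qquad\mathcal D(\Psi)=\frac1{8\pi\ell}\int|\nabla\Psi|^2. \tag{39}$$

We choose $\Psi=\chi_1\psi_1-\chi_2\psi_2+V\Lambda$, with $V\ge0$. The cutoff $\chi_1(z)$ falls linearly from $1$ to $0$ on $[Z/3,Z/2]$, and $\chi_2(z)=\chi_1(Z-z)$. The ramp $\Lambda(z)$ rises linearly from $0$ to $1$ on $[-R,Z+R]$. All three functions are constant outside the intervals on which they vary.

We have $|\nabla(\chi\psi)|^2=\nabla\psi\cdot\nabla(\chi^2\psi)+\chi'^2\psi^2$, and $\chi_i=1$ on the sources of $\psi_i$. Hence $\mathcal D(\chi_i\psi_i)\le E_i(X_i')+CA\tau^2/\ell Z$. The cross terms with the ramp equal $-V/(4\pi\ell Z')$ times the integrals of $\psi_1$ and $\psi_2$ over their plates, and are non-positive. Thus

$$\mathcal D(\Psi)\le E_1(X_1')+E_2(X_2')+A\,\frac{V^2+C\tau^2}{8\pi\ell Z}. \tag{40}$$

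For the linear term, compare $\rho$ with the regularized charges, which contribute $2E_1+2E_2$. By Eq. (33), each relocated ion that is not a stray adds at least $\gamma$. By Eq. (32), each stray adds at least $\gamma-C\tau$. The ramp contributes exactly $VM/Z'$. Therefore

$$\int\Psi\rho\ge2E_1(X_1')+2E_2(X_2')+\gamma(|I_1|+|I_2|)+(V-C\tau)\frac M{Z'}. \tag{41}$$

Choose $V=V_0+C\tau$, with $V_0\ge0$. The constants in Eq. (19) are additive over the two plates, so

$$H_R-\frac{V_0M}{Z'}\ge\sum_{i=1,2}\big[H_R(X_i')+\gamma|I_i|\big]-A\,\frac{(V_0+C\tau)^2}{8\pi\ell Z}. \tag{42}$$

We use this inequality twice. First take $V_0=\kappa\Gamma$. By Eqs. (20) and (22), the left side is at most $H$. Exponentiating and applying Eq. (34) gives

$$f(Z)\ge g(\infty)-\frac{(\kappa\Gamma+C\tau)^2}{8\pi\ell Z}. \tag{43}$$

Next take $V_0=0$. Hard cores played no role in Eq. (42), so the two-plate system with Hamiltonian $H_R$ and no cores has free energy at least $g(Z/4)-C\tau^2/\ell Z$. Its free energy is also at most $g(Z/3)$, as one sees by using two independent layers as a trial state. This bounds $g(d)-g(4d/3)$ for $d=Z/4$. Since $\tau$ grows only logarithmically with $Z$, we can sum over the widths $(4/3)^jd$. We find that $g(\infty)$ is finite and that

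$$g(d)-g(\infty)\le\frac{C\theta^2}{\ell d}\qquad(a\le d\le D). \tag{44}$$

#### 3. Upper bound and matching

Let $d=\theta D/\Gamma$, which lies between $a$ and $c_0D$. Start from the two independent Gibbs states of regular configurations of width $d$. By Eqs. (37) and (44), their free energy is at most $g(\infty)+C\theta/bD$. They form a valid trial state at every distance $Z\ge D$. Combining this with Eq. (43) as $Z\to\infty$, we obtain

$$0\le f(\infty)-g(\infty)\le\frac{C\theta}{bD}. \tag{45}$$

At the distance $D$, we improve this state by transferring charge. Let $x_*=\kappa/(4\pi bD)$, which is below $n_2/9$ because $D\ge D_1$. Delete at random $3x_*$ cations and $x_*$ anions per unit area. Reassemble them into a trial layer of clusters of diameter at most $2R$, with $a_0=(4x_*)^{-1/2}$, placed in $d+b\le z\le d+5R$. The free energy per unit area changes in four ways.

1. Since $\varphi(3x_*,x_*)=\kappa x_*$, Eqs. (23) and (24) show that the new layer contributes at most $-\kappa\Gamma x_*+C\theta x_*$.

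2. Deleting ions means taking a marginal distribution. This lowers the entropy by at most $\ln(2d/n_2b^3)\le C\theta$ per deleted ion.

3. Deletion multiplies $\langle H^\perp\rangle$ in each original layer by a factor between $1-Cx_*/n$ and $1$. In such a layer $H^\perp\ge-C\theta nA$. Indeed, $H=H_R$ there, $E$ is at least the energy of the laterally averaged field, and smearing changes the latter by at most $C\ell n^2RA$. This cost is thus at most $C\theta x_*$.

4. The function $x(z)$ increases by at most $4x_*$ for $z\le d+5R$ and for $z\ge D-d$, and equals $x_*$ in between. By Eq. (36), the first term of Eq. (5) grows by at most $2\pi\ell Dx_*^2+C\theta x_*+C\ell dx_*^2$. Our choice of $d$ makes the last term at most $C\theta x_*$.

Adding these contributions gives

$$f(D)\le g(\infty)-\frac{\kappa^2\Gamma^2}{8\pi\ell D}+\frac{C\theta}{bD}. \tag{46}$$

At $Z=D$ we have $\tau\le C\theta$. Equations (43), (45) and (46) then yield $|W-W_0|\le C\theta/bD$, which is Eq. (15) for $D\ge D_1$.

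At $D=D_1$, this estimate and Eq. (25) both apply, and $\theta\le C(\sqrt\Xi+\ln\Gamma)$. Comparing them gives $|f(\infty)|\le Cn(\sqrt\Xi+\ln\Gamma)$. The bounds of Sec. II B therefore hold for $W$ as well as for $f$. This completes the proof of Eqs. (15) and (16).

## III. Discussion and conclusion

For $\Gamma\gg\sqrt\Xi\ge1$, we have established the following regimes.

| Range | Interaction |
|---|---|
| $D\le a$, with $\theta\ll\Gamma$ | Cohesive energy of confined aggregates, Eq. (16). For $\zeta\ge\zeta_0$, a repulsive barrier of order $\Gamma n$ at $D\sim b$. |
| $a+\mu\ln\Gamma\ll D\le D_c$ | Attraction. $P\simeq-2\pi\ell n_2^2$ for $\zeta\le1/3$, and between $1/4$ and $1$ times this value otherwise. |
| $D\ge D_c$, with $\ln(D/b)\ll\Gamma$ | Attraction. $P\simeq-\kappa^2\Gamma^2/(8\pi\ell D^2)$ for every $\zeta$. |

The mechanism is simplest for $\zeta\le1/3$. Below $D_c\sim a^2/b$, essentially all the anions are bound to cations, and the field across the gap is that of the bare plate 2. At $D_c$ the voltage becomes large enough to pull the aggregates apart. They then dissociate progressively, which pins the voltage at $\kappa qe/(4\pi\varepsilon b)$, where $\varepsilon$ is the permittivity. The $D^{-2}$ law is the force in a capacitor at this voltage. It has the same form as the law of Refs. [10,11]. There, however, the voltage is a difference of Wigner-crystal chemical potentials, which depends on the surface charges and is smaller by a factor of order $b/a$.

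This changes the phase diagram proposed in Ref. [6]. Throughout the repulsive region predicted there, $\theta$ is of order $\sqrt\Xi+\ln\Gamma$. Once $\Gamma/\sqrt\Xi$ exceeds a constant, Eq. (18) shows that this region is attractive, except possibly at its inner edge $D\le C(a+\mu\ln\Gamma)$. The dressed-plate argument misses the attraction because it keeps each species near its own plate. In equilibrium, ions cross the gap in order to bind, even when the two condensed layers are far apart.

The attraction is entirely due to correlations. In Poisson–Boltzmann theory with the same fixed ion content, the densities $\rho_\pm$ obey $\rho_\pm'=\mp4\pi\ell x(z)\rho_\pm$. Integrate the equation for $\rho_+$ and insert it in the contact theorem [20], $P=\rho_+(0)+\rho_-(0)-2\pi\ell n_1^2$. This gives

$$P_{\rm PB}=\rho_+(D)+\rho_-(0)+4\pi\ell\iint_{z'<z}\rho_+(z)\rho_-(z')\,dz\,dz'>0 \tag{47}$$

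at every distance. If mean-field behaviour is recovered when $\ln(D/b)\gg\Gamma$, the final regime should therefore be repulsive. We have not proved this, since our error becomes comparable to the result when $\ln(D/b)$ is of order $\Gamma$.

Three other limitations remain. First, $\kappa$ and $\varphi_h$ are defined by a ground-state problem that we have bounded but not solved. The CsCl crystal is commonly taken to be the optimal neutral structure [21]. If no charged cluster does better per anion, then $\kappa=1.7627$ and Eq. (3) holds for all $\zeta$. Second, we control the pressure only after averaging over a window of distances, so narrow layering peaks are not excluded. Third, we have not evaluated $c_0$ and $C$. The accuracy of Eq. (17) for divalent or trivalent ions in water, where $\Gamma/\sqrt\Xi$ is moderate, would have to be assessed by simulation.
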